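\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\bj{Bj\"orling }
\def\mo{M\"obius }

\begin{document}

\title{Complete Bj\"orling Surfaces with Prescribed Core Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 30E10}

\begin{abstract}
We show that a space curve is the core curve of a regular \bj surface defined on the whole complex plane if and only if the curve and its speed are entire. If the curve has infinite length in both directions, the surface can be made complete, with approximately prescribed normal. Likewise, every closed real analytic curve lies on a complete minimal annulus and on a complete minimal \mo band. For curves given by exponential polynomials whose derivative has no complex zero, we find all regular explicit \bj surfaces. Finally, every closed curve can be approximated by one whose explicit \bj surfaces are regular and complete for all rotational speeds of the normal.
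\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces whose normal spins about a core curve have been studied in a series of papers (\cite{mira,mw,lw}). A straight core gives the helicoid. A circular core gives the bent helicoids of Mira and of Meeks and Weber, which include complete annuli and \mo bands of finite total curvature. For a general core curve, the construction in \cite{mw} produces only a piece of surface near the curve.

L\'opez and Weber (\cite{lw}) found many global examples among the {\em polyexp} curves, whose coordinates are linear combinations of functions $t^me^{kt}$. They lift any planar polyexp curve to a family of space curves depending on a parameter $\lambda$. Each lift carries explicit \bj surfaces $X_{a,b}$, whose normal turns by the angle $at+b$. They prove that for fixed nondegenerate $(a,b)$ and generic $\lambda$ this surface is regular in all of $\C$ (\cite[Theorems 4.1 and 4.4]{lw}). Here the third coordinate of the core curve cannot be chosen, singular surfaces do occur, and there is no general statement about completeness.

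One would like to prescribe the space curve itself and obtain regular complete surfaces for all rotational speeds. We determine how far this is possible. A curve is the core curve of a regular minimal surface on a strip, or on $\C$, exactly when the curve and its speed extend holomorphically to that domain (Theorem \ref{thm:regular}). For a polyexp curve and the domain $\C$, this means that the speed is polyexp. If moreover the derivative of the curve has no complex zero, as is true for all lifts in \cite{lw}, we list all its regular explicit \bj surfaces and locate the singular members of the family $X_{a,b}$. For curves of infinite length in both directions, all but finitely many members are complete (Theorem \ref{thm:explicit}).

We then remove the exceptional parameters in two ways. First we keep the curve {\em exactly} and give up explicit formulas. Under the necessary conditions alone, every normal frame can be approximated by one for which all $X_{a,b}$ with $a\ge0$ are regular and complete (Theorem \ref{thm:complete}). In particular, every closed real analytic curve lies on a complete minimal annulus and on a complete minimal \mo band. Then we keep the explicit formulas and move the curve slightly. Every closed framed curve can be approximated by a trigonometric one for which {\em all} $X_{a,b}$ are explicit, regular and complete, and have finite total curvature when $2a\in\Z$ (Theorem \ref{thm:dense}).

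The closest general results are the Carleman theorem of Castro-Infantes and Chenoweth (\cite{cc}) and the theorems of Alarc\'on and L\'opez on approximation by complete surfaces of finite total curvature, orientable (\cite{al1}) or not (\cite{al2}). Applied to a thin \bj strip, the latter already give annuli and \mo bands of every knot type. These theorems keep the curve only approximately, apart from a discrete set of points, and the approximating curve depends on the normal field.

Polynomial curves with polynomial speed are known as Pythagorean hodograph curves. Lemma \ref{lem:spinor} adapts their quaternion representation (\cite{dhj,clm}), and their occurrence on polynomial minimal surfaces is discussed in \cite{fkvz,assv}. For Theorem \ref{thm:complete} we use the labyrinth idea of Jorge and Xavier (\cite{jx}), which was also used in \cite{afl} to prescribe one coordinate function.

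The last section applies the results to lifts of plane curves, ellipses and torus knots.

\section{Regular \bj Surfaces}\label{sec:regular}

Let $c:\R\to\R^3$ be a regular real analytic curve with speed $\mu=|c'|$, and let $S_d=\{|\im z|<d\}$ for $0<d\le\infty$. We call $c$ the {\em core curve} of a conformal harmonic map $X:S_d\to\R^3$ if $X(t)=c(t)$ for real $t$. If $n$ is the unit normal of $X$ along $c$, the \bj formula (\cite{dhkw}) says that the holomorphic null vector $\phi=X_u-iX_v$, where $z=u+iv$, satisfies
\[
\phi=c'-i\,n\wedge c' \quad\text{on }\R .
\]
The surface is {\em regular} if $\phi$ has no zeros, and {\em complete} if every divergent path has infinite length. We write $f^*(z)=\overline{f(\bar z)}$, so that $2c'=\phi+\phi^*$. A dot denotes the complex bilinear product.

Suppose that $c$ has period $2\pi$. If $n(t+2\pi)=n(t)$, then $X(z+2\pi)=X(z)$, and $X$ is an annulus. If $n(t+2\pi)=-n(t)$, then $\phi(z+2\pi)=\phi^*(z)$. Hence $X(\bar z+2\pi)=X(z)$, and $X$ is a \mo band.

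A function is {\em polyexp} if it is a complex linear combination of functions $z^me^{kz}$ with integers $m\ge0$ and $k\in\C$. The numbers $k$ that occur are its {\em exponents}. We call $X$ {\em explicit} if $\phi$ is polyexp. The polyexp functions with exponents in a finitely generated group $\Gamma\subset\C$ form a ring of Laurent polynomials over $\C[z]$, and hence a unique factorization domain. By Hadamard's theorem, a polyexp function without zeros has the form $Ce^{kz}$, and so is a unit.

For a pair $s=(P,Q)$ of holomorphic functions let
\[
W(s)=\Big(\tfrac12(Q^2-P^2),\ \tfrac i2(Q^2+P^2),\ PQ\Big),\qquad \hat s=(-Q^*,P^*).
\]
The surface with $\phi=W(s)$ has Weierstrass data $G=P/Q$ and $dh=PQ\,dz$, and its metric is $|dX|=\frac12|s|^2|dz|$. The map $W$ is a twofold covering of the punctured null cone by $\C^2\setminus\{0\}$. Note that $\hat{\hat s}=-s$. For $r=(A,B)$ and a scalar $\xi\ne 0$, expanding gives
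\begin{equation}\label{eq:expand}
W(\xi r+\xi^{-1}\hat r)=\xi^2W(r)+T(r)-\xi^{-2}W(r)^*,
\end{equation}
where
\[
T(r)=\big(AB^*+A^*B,\ i(A^*B-AB^*),\ AA^*-BB^*\big).
\]

\begin{definition}
A holomorphic map $r:S_d\to\C^2$ is a {\em spinor} of $c$ if $T(r)=c'$.
\end{definition}

On $\R$ we have $|T(r)|=|r|^2$. Viewing $r$ as a column and writing $r^\dagger=(A^*,B^*)$, we see that $r$ is a spinor of $c$ if and only if
\begin{equation}\label{eq:H}
rr^\dagger=H:=\frac12\begin{pmatrix}\mu+c_3'&c_1'+ic_2'\\ c_1'-ic_2'&\mu-c_3'\end{pmatrix}.
\end{equation}
In this case $\mu=AA^*+BB^*=\det(r,\hat r)$.

A {\em frame} along $c$ is a pair $(n_1,n_2)$ such that $(n_1,n_2,c'/\mu)$ is a positive orthonormal basis. A spinor determines the frame
\[
n_1=-\frac2\mu\re E,\qquad n_2=\frac2\mu\im E,\qquad\text{where } E=W(r).
\]
This is the double covering of $\mathbf{SO}(3)$ by the unit sphere, that is, the quaternion method of \cite{lw} in complex notation. If $\alpha$ is holomorphic and real on $\R$, then $e^{i\alpha/2}r$ is again a spinor, and its frame is rotated by $\alpha$. By \eqref{eq:expand}, the \bj surface $X_\alpha$ with normal $\cos(\alpha)n_1+\sin(\alpha)n_2$ is given by
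\begin{equation}\label{eq:phi}
\phi_\alpha=W(s_\alpha)=c'+e^{i\alpha}E-e^{-i\alpha}E^*,\qquad s_\alpha=e^{i\alpha/2}r+e^{-i\alpha/2}\hat r .
\end{equation}
In particular $\phi_\alpha^*=\phi_{\alpha+\pi}$. For $\alpha=az+b$ with $a\in\R$ and $b\in\R/2\pi\Z$ we write $X_{a,b}$ and $\phi_{a,b}$.

\begin{lemma}\label{lem:branch}
Let $r$ be a spinor of $c$ such that $r$ and $\hat r$ have no common zero.
\begin{enumerate}
\item $X_\alpha$ is singular exactly where $e^{i\alpha}r=-\hat r$. Such points are zeros of $\mu$.
\item A zero $z_0$ of $\mu$ is a singular point of $X_{a,b}$ for exactly one pair $(a,b)$ if $c'(z_0)\ne0$, and for no pair otherwise.
\item $|dX_\alpha|\ge e^{|\im\alpha|}\,\omega\,|dz|$, where $\omega=\frac12|\mu|^2/\max(|r|^2,|\hat r|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:phi} and $\mu=\det(r,\hat r)$.

At a zero $z_0$ of $\mu$, the vectors $r$ and $\hat r$ are linearly dependent. If one of them vanishes, then $c'(z_0)=0$ by \eqref{eq:H}, and $s_\alpha(z_0)\ne0$ for all $\alpha$. Otherwise $H(z_0)\neq0$, so $c'(z_0)\ne0$, and $\hat r(z_0)=-\kappa\, r(z_0)$ with $\kappa\ne0$. Since $z_0$ is not real, the equation $e^{i(az_0+b)}=\kappa$ has exactly one solution $(a,b)$.

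The last claim follows from $\det(s_\alpha,\hat r)=e^{i\alpha/2}\mu$ and $\det(r,s_\alpha)=e^{-i\alpha/2}\mu$.
\end{proof}

\begin{lemma}\label{lem:spinor}
Suppose that $\mu$ and the entries of $c'$ belong to one of the following rings:
\begin{enumerate}
\item the holomorphic functions on $S_d$, or the $2\pi$-periodic ones among them;
\item the trigonometric polynomials $\C[e^{\pm iz}]$;
\item the polyexp functions, where we also assume that $c'$ has no zero in $\C$.
\end{enumerate}
Then $c$ has a spinor $r$ with entries in that ring such that $r$ and $\hat r$ have no common zero.
\end{lemma}

\begin{proof}
In case (3) we work with exponents in a finitely generated group that is invariant under conjugation. Then greatest common divisors exist in all cases, in case (1) by the Weierstrass theorem.

The matrix $H$ has rank one. Let $r_0$ be a nonzero column divided by the greatest common divisor of its entries. Then $H=r_0v^t$, where $v$ has entries in the ring. Since $H^\dagger=H$, we have $v^*r_0^\dagger=r_0v^t$, so $v^*=hr_0$. Here $h$ lies in the ring, because the entries of $r_0$ are coprime. Thus $H=hr_0r_0^\dagger$, and taking traces shows that $h>0$ on $\R$.

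In case (3), $h$ has no zeros, so $h=Ce^{kz}$ with $C>0$ and $k\in\R$. Then $r=\sqrt h\,r_0$ is a polyexp spinor. Neither $r$ nor $\hat r$ has a zero, because $H$ has none.

In cases (1) and (2), $r_0$ has no zeros. We write $h=ff^*$, where all zeros of $f$ lie in the upper half plane. In case (2) this is the Fej\'er--Riesz theorem. In case (1), choose $f_0$ in the ring with exactly the zeros of $h$ in the upper half plane, and multiply it by the square root of $h/(f_0f_0^*)$ that is positive on $\R$. Now $r=fr_0$ vanishes only above the real axis, and $\hat r=f^*\hat r_0$ only below it.
\end{proof}

\begin{theorem}\label{thm:regular}
A regular real analytic curve $c$ is the core curve of a regular minimal surface defined on $S_d$ if and only if $c$ and its speed extend holomorphically to $S_d$.
\end{theorem}

\begin{proof}
Let $X$ be such a surface. Since $S_d$ is simply connected and $\phi$ has no zeros, $\phi=W(s)$ for a holomorphic $s$. Put
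\begin{equation}\label{eq:r}
r=\tfrac12(s-\hat s),\qquad\text{so that}\qquad s=r+\hat r .
\end{equation}
By \eqref{eq:expand} with $\xi=1$, we have $2c'=\phi+\phi^*=2T(r)$. Hence $c'$ and $\mu=\det(r,\hat r)$ are holomorphic on $S_d$.

Conversely, take the spinor from Lemma \ref{lem:spinor}. By Lemma \ref{lem:branch}, all but countably many of the surfaces $X_{a,b}$ are regular.
\end{proof}

\section{Explicit Surfaces}\label{sec:explicit}

To apply Theorem \ref{thm:regular} to polyexp curves, we need to take square roots. We use Ritt's quotient theorem in the form proved by Berenstein and Dostal (\cite{bd}): {\em if a quotient of two polyexp functions is entire, then it is a polyexp function divided by a polynomial.}

\begin{lemma}\label{lem:root}
An entire function $f$ whose square is polyexp is itself polyexp.
\end{lemma}

\begin{proof}
Assume $f\neq0$. Let $\Gamma$ be the group generated by the exponents of $f^2$, and $\mathcal R$ the corresponding ring. Write $f^2=g^2F$ with $g,F\in\mathcal R$ and $F$ squarefree. Then $h=f/g$ satisfies $h^2=F$, so it is entire, and so is $(F')^2/F=4(h')^2$. Hence $p\,(F')^2=FF_1$ with a polynomial $p\ne0$ and a polyexp function $F_1$. Comparing exponents modulo $\Gamma$ shows that $F_1\in\mathcal R$.

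Suppose that a prime factor $q$ of $F$ does not divide $p$. Then $q$ divides $F'$, and since $F$ is squarefree, $q$ divides $q'$. So $q'/q$ is entire, $q$ has no zeros, and $q$ is a unit, which is absurd. Therefore $F$ is a unit times a product of distinct linear polynomials. As $F=h^2$ has no simple zeros, $F=Ce^{kz}$. Thus $h$ and $f=gh$ are polyexp.
\end{proof}

Completeness can be read off from the exponents.

\begin{lemma}\label{lem:hull}
An explicit surface is complete if $0$ lies in the convex hull of the set $\Lambda$ of exponents of $\phi$.
\end{lemma}

\begin{proof}
The translates $\phi(z_0+\cdot)$ span a finite dimensional space $V$, on which we fix a norm. Translation by $z_0$ multiplies the leading coefficient of the polynomial in front of $e^{kz}$ by $e^{kz_0}$. By hypothesis, $|e^{kz_0}|\ge1$ for some $k\in\Lambda$. So the norms of all translates have a positive lower bound.

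The function
\[
L(\psi)=\int_0^1\min_{|z|=\rho}|\psi(z)|\,d\rho
\]
on $V$ is continuous, positively homogeneous, and positive for $\psi\ne0$. Hence $L(\phi(z_0+\cdot))\ge\delta>0$ for all $z_0$. Every path from $z_0$ to the circle $|z-z_0|=1$ therefore satisfies $\int|\phi||dz|\ge\delta$. A divergent path contains infinitely many consecutive pieces of this kind.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $c$ be a regular polyexp space curve with speed $\mu$.
\begin{enumerate}
\item The curve $c$ is the core curve of a regular minimal surface defined on $\C$, explicit or not, if and only if $\mu$ is polyexp.
\end{enumerate}
Suppose that $\mu$ is polyexp and that $c'$ has no zero in $\C$. Then $c$ has a polyexp spinor, and its surfaces $X_{a,b}$ have the following properties.
\begin{enumerate}\setcounter{enumi}{1}
\item They are explicit, and every regular explicit surface on $\C$ with core curve $c$ is one of them.
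\item Each zero of $\mu$ is a singular point of exactly one $X_{a,b}$, and there are no other singular points. In particular, all $X_{a,b}$ are regular if and only if $\mu=Ce^{kt}$.
\item If $c$ has infinite length in both directions, all but finitely many $X_{a,b}$ are complete. If $0$ is an exponent of $c'$, all of them are complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mu^2=c'\cdot c'$ is polyexp, (1) follows from Theorem \ref{thm:regular} and Lemma \ref{lem:root}. Lemma \ref{lem:spinor} provides the spinor $r$, and (3) follows from Lemma \ref{lem:branch}.

The surfaces $X_{a,b}$ are explicit by \eqref{eq:phi}. Conversely, let $\phi=W(P,Q)$ belong to a regular explicit surface with core curve $c$. Then $P^2$ and $Q^2$ are polyexp, hence so are $P$ and $Q$. Thus \eqref{eq:r} defines a polyexp spinor $\tilde r$ of $c$. As $\tilde r\tilde r^\dagger=rr^\dagger$ has no zeros, $\tilde r=\xi r$ with an entire function $\xi$ satisfying $\xi\xi^*=1$. Being a quotient of polyexp functions, $\xi$ has order at most one. So $\xi=e^{i(az+b)/2}$ with real $a$ and $b$, and $\phi=\phi_{a,b}$. This proves (2).

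Let $\Lambda$ be the set of exponents of $c'$. It is invariant under conjugation. If $c$ has infinite length in both directions, the real parts of these exponents are neither all positive nor all negative. So $0$ lies in the convex hull of $\Lambda$. For $k\in\Lambda$, the polynomial coefficient of $e^{kz}$ in $\phi_{a,b}$ is
\[
(c')_k+e^{ib}E_{k-ia}-e^{-ib}(E^*)_{k+ia},
\]
where subscripts denote coefficients. For all but finitely many $a$ the last two terms are zero. For each remaining $a$, the sum vanishes for at most two values of $b$, because $(c')_k\ne0$. Hence, with finitely many exceptions, the exponents of $\phi_{a,b}$ include $\Lambda$, and Lemma \ref{lem:hull} applies. If $0\in\Lambda$, then $2c'=\phi+\phi^*$ shows that $0$ is an exponent of every $\phi_{a,b}$.
\end{proof}

\begin{remark}
The assumption on the zeros of $c'$ cannot be dropped. Traverse the vertical axis with speed $\mu=1+t^2+e^t$. As in the proof, a regular explicit surface would give a polyexp spinor $(A,B)$, and \eqref{eq:H} gives $AA^*=z^2+1+e^z$. Then $A$ has degree one in $z$ over the ring of exponentials. So $1+e^z$ is the square of a meromorphic function, although its zeros are simple.
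\end{remark}

For closed curves no such assumption is needed.

\begin{corollary}\label{cor:ftc}
A regular curve $c$ of period $2\pi$ is the core curve of a complete regular minimal annulus or \mo band of finite total curvature if and only if $c$ and its speed are trigonometric polynomials. In this case there is a frame for which $X_{a,b}$ is such a surface for all $b$ and all but finitely many $a\in\frac12\Z$.
\end{corollary}

\begin{proof}
Given such a surface, Osserman's theorem (\cite{oss}) shows that $d=\infty$ and that $\phi$ is a Laurent polynomial in $e^{iz/2}$. So the $2\pi$-periodic function $c'$ is a trigonometric polynomial. The speed is entire and periodic, and its square is a trigonometric polynomial, so it is one as well.

Conversely, take the trigonometric spinor from Lemma \ref{lem:spinor}. The speed has finitely many zeros modulo $2\pi$. The value of $a$ excluded by a zero $z_0$ in Lemma \ref{lem:branch} depends only on $\im z_0$ and $|\kappa|$, so only finitely many $a$ are excluded. The proof of Theorem \ref{thm:explicit}(4) applies without change. For $2a\in\Z$ the Gauss map is rational in $e^{iz/2}$, so the total curvature is finite.
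\end{proof}

\section{Prescribing the Core Curve}\label{sec:complete}

We return to arbitrary real analytic curves. The core curve of a complete surface on $S_d$ must have infinite length in both directions. We show that this and the condition in Theorem \ref{thm:regular} are the only restrictions.

We use Nersesyan's theorem (\cite{ner}, see also \cite[Chapter IV, \S3]{gaier}). {\em Let $F$ be a proper closed subset of a plane domain $M$ with one-point compactification $M\cup\{\infty\}$. Suppose that $(M\cup\{\infty\})\setminus F$ is connected and locally connected, and that for each compact $K\subset M$, the components of the interior of $F$ that meet $K$ lie in a common compact subset of $M$. Then every continuous function on $F$ that is holomorphic in the interior can be approximated on $F$, within any positive continuous error function, by functions holomorphic on $M$.}

\begin{theorem}\label{thm:complete}
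Let $c$ be a regular curve of infinite length in both directions such that $c$ and its speed extend holomorphically to $S_d$, where $0<d\le\infty$. Let $(\nu_1,\nu_2)$ be a continuous frame along $c$, and $\epsilon$ a positive continuous function on $\R$. Then $c$ has a real analytic frame with $|n_j-\nu_j|<\epsilon$ such that for all $a\ge0$ and all $b$ the surface $X_{a,b}$ is defined on $S_d$, regular and complete. If $c'$, $\nu_1$, $\nu_2$ and $\epsilon$ are $2\pi$-periodic, the frame can be chosen $2\pi$-periodic.
\end{theorem}

\begin{proof}
Let $M=S_d/2\pi\Z$ in the periodic case and $M=S_d$ otherwise. Either way $M$ is conformally a plane domain, and we denote its real axis or circle by $\R$. Take a spinor $r$ on $M$ from Lemma \ref{lem:spinor}, and let $Z\subset M\setminus\R$ be the zero set of $\mu$. The function $\omega$ in Lemma \ref{lem:branch} is continuous, invariant under conjugation, positive off $Z$, and equal to $\mu/2$ on $\R$. Lengths will be measured with $\omega|dz|$ unless stated otherwise.

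{\em Step 1: Bands.} We choose disjoint nested compact bands $B_j\subset M\setminus Z$, invariant under conjugation, such that the compact regions $K_j$ formed by $B_j$ and its inside exhaust $M$. In $B_j$ we choose a set $\sigma_j$ consisting of two disjoint arcs of length greater than $1$, each joining the inner to the outer boundary.

In the periodic case, $B_j$ is a thin horizontal band in the upper half of $M$ together with its mirror image. For $\sigma_j$ we take a long winding arc across the upper band together with its mirror image.

In the other case, we start with the boundary of a large symmetric rectangle that avoids $Z$. We attach to it on the outside two real intervals of length greater than $1$, which exist because $c$ has infinite length in both directions. A slight thickening gives an annulus $B_j$, and we put $\sigma_j=B_j\cap\R$.

In both cases, $B_j\setminus\sigma_j$ consists of a piece in the upper half of $M$ homeomorphic to $[0,1]\times(0,1)$ and its mirror image. For $k\ge3$, let $D_{j,k}$ be the union of the closed disk corresponding to $[0,1]\times[1/k,1-1/k]$ and its mirror image.

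{\em Step 2: Walls.} Fix $j$, and multiply the length element by $k$ on $D_{j,k}$. We claim that for large $k$, every path in $B_j$ from the inner to the outer boundary then has length at least $1$.

Otherwise there are such paths $\gamma_k$ of weighted length less than $1$ for arbitrarily large $k$. As $\omega$ has a positive minimum on $B_j$, their Euclidean lengths are bounded. After reparametrization, a subsequence converges uniformly to a path $\gamma$ across $B_j$ of length at most $1$. Suppose that $\gamma$ contains a point outside $\sigma_j$. A fixed neighborhood of this point in $B_j$ lies in $D_{j,k}$ for large $k$, and $\gamma_k$ travels a definite distance in it. Then the weighted length of $\gamma_k$ tends to infinity, which is impossible. So $\gamma$ runs through an entire arc of $\sigma_j$, and its length exceeds $1$. This contradiction proves the claim. We fix such a $k=k_j$ and put $D_j=D_{j,k_j}$.

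{\em Step 3: The angle function.} The given frame is obtained from the frame of $r$ by a rotation through a continuous angle $\ell t+g_0(t)$. Here $g_0$ is a function on $\R\subset M$, and $\ell$ is an integer, which we take to be $0$ in the nonperiodic case. Consider the closed set
\[
F=\R\cup Z\cup\bigcup_j D_j .
\]
It consists of $\R$ and a locally finite family of disjoint points and closed disks off $\R$. Neither $M\setminus F$ nor any $M\setminus(K_j\cup F)$ has a relatively compact component. So $F$ satisfies the hypotheses of Nersesyan's theorem.

Define $f$ on $F$ to be $g_0$ on $\R$ and a constant $iN$ on each disk or point in the upper half of $M$, where $N>0$ is large and depends on the disk or point. Extend $f$ to the lower half by $f^*=f$. Approximate $f$ by a holomorphic function $g$ on $M$, within $\epsilon$ on $\R$ and within $1$ on the rest of $F$. Replacing $g$ by $(g+g^*)/2$, we may assume that $g$ is real on $\R$. If the constants $N$ are large enough, then in the upper half of $M$ the function $\beta=\ell z+g$ satisfies
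\begin{equation}\label{eq:beta}
\im\beta\ge\log k_j\ \text{ on } D_j,\qquad
|e^{i\beta}r|<|\hat r|\ \text{ at all points of $Z$ where }\hat r\ne0 .
\end{equation}

{\em Step 4: Conclusion.} The frame of the spinor $e^{i\beta/2}r$ is within $\epsilon$ of the given one, and it is periodic in the periodic case. Its surface $X_{a,b}$ is the surface $X_\alpha$ of $r$ with $\alpha=\beta+az+b$. For $a\ge0$ we have $\im\alpha\ge\im\beta$ in the upper half, so $\alpha$ also satisfies \eqref{eq:beta}. By Lemma \ref{lem:branch}(1), $X_\alpha$ is regular in the upper half. Since this holds for all $b$ and $\phi_\alpha^*=\phi_{\alpha+\pi}$, it is regular everywhere.

By Lemma \ref{lem:branch}(3) and symmetry, $|dX_\alpha|$ is at least $\omega|dz|$ everywhere and at least $k_j\omega|dz|$ on $D_j$. A path whose image in $M$ is not relatively compact crosses infinitely many bands, so it has infinite length on $X_\alpha$ by Step 2.

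There remain, in the periodic case, divergent paths in $S_d$ that stay in a strip $|\im z|\le d'<d$. There $\mu$ has finitely many zeros modulo $2\pi$, so $\omega$ is positive on some rectangle $[u_1,u_2]\times[-d',d']$. The path crosses infinitely many translates of this rectangle by $2\pi\Z$, and again has infinite length.
\end{proof}

\begin{corollary}\label{cor:all}
Every closed regular real analytic curve lies on a complete regular minimal annulus and on a complete regular minimal \mo band. The normal along the curve can be taken arbitrarily close to any continuous unit normal field with $\nu(t+2\pi)=\pm\nu(t)$. Every regular real analytic curve of infinite length in both directions lies on a complete regular simply connected minimal surface.
\end{corollary}

\begin{proof}
A closed curve and its speed extend to some strip $S_d$. We can write $\nu=\cos(at)\nu_1+\sin(at)\nu_2$ with a periodic frame and $a\in\{0,\frac12\}$, and then use the surface $X_{a,0}$ of Theorem \ref{thm:complete}.

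In general, $c$ and $\mu$ extend to a symmetric simply connected neighborhood of $\R$. A symmetric conformal map $\psi$ from a strip onto this neighborhood maps $\R$ increasingly onto $\R$. The curve $c\circ\psi$ has speed $(\mu\circ\psi)\psi'$, so the theorem applies to it.
\end{proof}

\begin{remark}
The restriction to $a\ge0$ cannot be removed in general. If $\mu$ has a zero at which $c'\ne0$, then by Lemma \ref{lem:branch} some $X_{a,b}$ is singular, whichever spinor is used. By Corollary \ref{cor:ftc}, finite total curvature cannot be added to Theorem \ref{thm:complete}. We have not been able to decide whether the surfaces in Corollary \ref{cor:all} can always be made proper.
\end{remark}

\section{Curves of Constant Speed}\label{sec:dense}

By Theorem \ref{thm:explicit}, polyexp curves of constant speed have no singular surfaces $X_{a,b}$. We now show that there are enough such curves to approximate any closed or periodic framed curve. After scaling, we may assume that one period has length $2\pi$.

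\begin{theorem}\label{thm:dense}
Let $c_0$ be a smooth unit speed curve, not a straight line, with a smooth frame $(\nu_1,\nu_2)$. Suppose that $c_0'$, $\nu_1$ and $\nu_2$ are $2\pi$-periodic. For every integer $k\ge0$ and every $\epsilon>0$ there is a unit speed curve $c$ with a frame $(n_1,n_2)$ such that:
\begin{enumerate}
\item $c'$, $n_1$, $n_2$ are trigonometric polynomials within $\epsilon$ of $c_0'$, $\nu_1$, $\nu_2$ in the $C^k$ norm, and $c(2\pi)-c(0)=c_0(2\pi)-c_0(0)$;
\item $X_{a,b}$ is explicit, regular and complete for all real $a$ and $b$;
\item if $c_0$ is closed and $2a\in\Z$, then $X_{a,b}$ is an annulus or \mo band of finite total curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: Polynomial loops.} Let $\mathcal G$ be the group of loops in $\mathbf{SU}(2)$ whose entries are trigonometric polynomials. It is dense in the group of $C^k$ loops (\cite[\S3.5]{ps}). We recall the argument, since we need its building blocks.

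Let $\mathcal A$ be the set of loops $U=I\cos(mt)+J\sin(mt)$, where $m\in\Z$ and $I,J\in\mathfrak{su}(2)$ are orthonormal imaginary quaternions. Then $e^{xU}=\cos x+U\sin x$ lies in $\mathcal G$ for all real $x$, and $\mathcal A$ spans all trigonometric polynomials with values in $\mathfrak{su}(2)$. By the Trotter product formula, the closure of $\mathcal G$ contains the exponential of every $C^k$ loop in $\mathfrak{su}(2)$. These exponentials generate the loop group, which is connected because $\mathbf{SU}(2)$ is simply connected.

{\em Step 2: The period.} The given frame lifts to a curve $r_0$ in the unit sphere of $\C^2$ with $r_0(t+2\pi)=\pm r_0(t)$. So $r_0=e^{i\ell t/2}g_0e_1$, where $\ell\in\{0,1\}$, $e_1=(1,0)$, and $g_0$ is a smooth loop in $\mathbf{SU}(2)$. For a loop $g$ put
\[
\Pi(g)=\int_0^{2\pi}T(ge_1)\,dt .
\]
By \eqref{eq:H}, the action of $\mathbf{SU}(2)$ on $r$ induces the usual action by rotations on $T(r)$. Under the corresponding identification of $\mathfrak{su}(2)$ with $\R^3$, the derivative of $\Pi(e^{xU}g_0)$ at $x=0$ is $\int U\wedge c_0'\,dt$.

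If a vector $v$ is orthogonal to these derivatives for all $U\in\mathcal A$, then $c_0'\wedge v\equiv0$. Since $c_0$ is not a line, $v=0$. So there are $U_1,U_2,U_3\in\mathcal A$ for which
\[
x\longmapsto\Pi\big(e^{x_1U_1}e^{x_2U_2}e^{x_3U_3}g\big)
\]
has invertible derivative at $x=0$ when $g=g_0$. By the implicit function theorem, for $g\in\mathcal G$ close to $g_0$ this map takes the value $\Pi(g_0)$ at some small $x$.

Thus there are loops $g\in\mathcal G$ arbitrarily $C^k$-close to $g_0$ with $\Pi(g)=\Pi(g_0)$. Put $r=e^{i\ell z/2}ge_1$ and $c'=T(r)$. Then (1) holds. Since $\mu\equiv1$, all $X_{a,b}$ are regular by Lemma \ref{lem:branch}, and they are explicit by \eqref{eq:phi}.

{\em Step 3: Completeness.} If $c_0$ is not closed, then $0$ is an exponent of $c'$, and all $X_{a,b}$ are complete by Theorem \ref{thm:explicit}(4). So let $c_0$ be closed, and write $c'=p+p^*$, where $p$ is the sum of the terms with positive frequency. The exponents of $\phi=\phi_{a,b}$ are purely imaginary. If $X_{a,b}$ is not complete, then by Lemma \ref{lem:hull} the frequencies of $\phi$ are all positive or all negative. Then $\phi+\phi^*=2c'$ forces $\phi=2p$ or $\phi=2p^*$, and so $p\cdot p\equiv0$. It therefore suffices to arrange that $p\cdot p\not\equiv0$.

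Suppose that $p\cdot p\equiv0$. On $\R$ we then have $2p=c'+iw$ with a unit normal field $w$, and hence $2p\cdot E=iw\cdot E\ne0$. Choose an integer $N$ greater than the degree of $E$, and replace $r$ by
\[
r_x=\cos(x)\,r+\sin(x)\,e^{-iNz}\hat r
\]
for a small $x>0$. This still has unit length on $\R$, and
\[
T(r_x)=\cos(2x)\,c'-\sin(2x)\big(e^{iNz}E+e^{-iNz}E^*\big).
\]
The mean value is still zero, so (1) persists for small $x$. The positive frequency part is now $p_x=\cos(2x)p-\sin(2x)e^{iNz}E$, and
\[
p_x\cdot p_x=-\sin(4x)\,e^{iNz}\,p\cdot E\not\equiv0 .
\]
This proves (2). Claim (3) follows because the Gauss map is rational in $e^{iz/2}$.
\end{proof}

In particular, every knot type contains a single curve that is the core of explicit complete minimal annuli and \mo bands of finite total curvature with every possible number of half twists.

\section{Examples}

\subsection{Lifts of Plane Curves}

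Let $(x(t),y(t))$ be a planar polyexp curve, and put $\zeta=x'+iy'$. For $\lambda>0$, the spinor $r=i(\lambda,\zeta^*)/\sqrt{2\lambda}$ gives the lift and the frame of \cite[Section 4]{lw}, with
\[
c_3'=\frac{\lambda^2-\zeta\zeta^*}{2\lambda},\qquad \mu=\frac{\lambda^2+\zeta\zeta^*}{2\lambda}.
\]
Since $\mu+c_3'=\lambda$, the vector $c'$ has no complex zero. Also $\mu\ge\lambda/2$ on $\R$. So Theorem \ref{thm:explicit} applies for {\em every} $\lambda$. The surface $X_{a,b}$ is singular exactly at the points where
\begin{equation}\label{eq:lift}
\lambda^2+\zeta\zeta^*=0\qquad\text{and}\qquad\lambda e^{i(az+b)}=-\zeta ,
\end{equation}
which excludes only countably many $(a,b)$. All but finitely many $X_{a,b}$ are complete.

Moreover, $0$ is an exponent of $c_3'$ for all $\lambda$ with at most one exception, and then all $X_{a,b}$ are complete. Thus the generic surfaces of \cite[Theorem 4.4]{lw} are complete as well as regular.

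\subsection{Ellipses}

The ellipse $(\cos t,3\sin t,0)$ has $\mu^2=5+4\cos(2t)$, with simple zeros on the lines $\im z=\pm\frac12\log2$. So it is the core curve of a regular surface on $S_d$ exactly when $d\le\frac12\log 2$. For each such $d$, Theorem \ref{thm:complete} provides complete annuli and \mo bands.

No change of parameter leads to a regular surface on $\C$. If the curve $(\cos\theta(t),3\sin\theta(t),0)$ is entire, then so is $\theta$. If its speed is also entire, all zeros of $5+4\cos(2\theta(z))$ have even order. Then $\theta$ has infinitely many totally ramified values, while a nonconstant entire function has at most two finite ones (\cite{hayman}). So the ellipse has to be bent, as is done in \cite{lw}.

For the lifts of this ellipse we have $\zeta=i(2w+1/w)$ with $w=e^{iz}$. The speed vanishes at $w^2=-\rho^{\pm1}$, where $0<\rho<\frac12$ and $\rho+1/\rho=(\lambda^2+5)/2$. Taking absolute values in \eqref{eq:lift}, we find that each lift has exactly one exceptional rotational speed $a$, given by
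\[
\rho^a=\frac{1-2\rho}{2-\rho}.
\]
For $\lambda=1$ this is $a=2$, which accounts for the singular surface in \cite[Section 5.2]{lw}.

\subsection{Torus Knots}

Let $l>m\ge2$ be coprime integers and $N=l/m$, and let $C,S>0$ satisfy $C^2+S^2=1$. In $\C\times\R$ consider the curve
\[
c(t)=\left(e^{it}\Big(C+S\,\frac{N\sin(Nt)+i\cos(Nt)}{N^2-1}\Big),\ -\frac SN\cos(Nt)\right)
\]
of period $2\pi m$. It has unit speed, since $c'=\big(e^{it}(iC+S\cos(Nt)),\,S\sin(Nt)\big)$. A frame is given by
\[
n_1=\big(-e^{it}\sin(Nt),\,\cos(Nt)\big),\qquad n_2=c'\wedge n_1 .
\]
In cylindrical coordinates, the polar angle is $t+O(S)$ and the radius is $C+SN\sin(Nt)/(N^2-1)+O(S^2)$, with the same estimates for the derivatives. So $c$ is an $(l,m)$ torus knot for small $S$.

All surfaces $X_{a,b}$ are explicit, and they are regular because $\phi\cdot c'=1$. The positive frequency part of $c'$ satisfies $p\cdot p=\frac i2CSe^{iNt}\ne0$, so they are complete by Step 3 in the proof of Theorem \ref{thm:dense}. When $2am$ is an integer, they close up to knotted annuli or \mo bands of finite total curvature.

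\end{document}
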